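\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\ori}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
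\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Duality on real schemes via oriented chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and Xie attach to a dualizing complex on an excellent scheme a Gersten complex of sheaves on the real scheme. They prove that it resolves a twisted constant sheaf in the regular case, commutes with $f^!$, and is a dualizing object. We give a shorter proof, which treats the sections of this complex as oriented chains and rests on two computations, one on a circle and one on an orthant. It uses no Witt groups, motivic homotopy theory or purity theorems, and it gives the compatibility with $f^!$ for every separated morphism of finite type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An excellent scheme $X$ is the setting for two duality theories of rather different nature:
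\begin{itemize}
\item[(D1)] Grothendieck's, for coherent sheaves on $X$;
\item[(D2)] Verdier's, for constructible sheaves on the \emph{real scheme} $X_r$, the space of all orderings of the residue fields of $X$.
\end{itemize}
Jin and Xie (\cite{JX}) found a passage from (D1) to (D2). From a dualizing complex $K$ they build, by means of residues and transfers, a \emph{Gersten complex} $\underline{G}(X_r,K)$. Their main theorem says that it is a dualizing object, that its formation commutes with $f^!$, and that on a regular scheme it resolves a locally constant sheaf. The last statement goes back to Scheiderer (\cite{Sch2}). His resolution was related to the powers of the fundamental ideal of the Witt ring by Jacobson (\cite{Jac}), and twists were added in \cite{HWXZ}.

The proof in \cite{JX}, which is the only one we know, passes through two other subjects. The identity $\partial\circ\partial=0$ is imported from Gille's Gersten--Witt complex (\cite{Gil}). Poincar\'e duality, absolute purity and constructibility are obtained from motivic homotopy theory, through a theorem of Bachmann (\cite{Bac}). In topology, by contrast, the dualizing complex of a subanalytic space is just its complex of oriented chains (\cite[\S9.2]{KS}). This suggests the following question:
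\begin{center}
Can the theorem of Jin and Xie be proved by computing with chains?
\end{center}
We show that it can. Chains push forward along proper morphisms, and by adjunction this gives a comparison map for $f^!$ which is functorial from the start. What remains is to compute the boundary of an arc and the boundary of an orthant. The two proofs compare as follows:
\begin{center}
\small
\begin{tabular}{|c|c|c|}
\hline
 & in \cite{JX} & here\\
\hline
$\partial\circ\partial=0$ & Gersten--Witt complex, signatures & faces of an orthant\\
regular schemes & Thom spaces, absolute purity, coniveau & faces of an orthant\\
commutation with $f^!$ & Poincar\'e duality, a double complex & arcs in a circle\\
compositions & four compatibility conditions & transitivity of push-forward\\
\hline
\end{tabular}
\end{center}
We keep two deep general theorems which also underlie \cite{JX}, namely Popescu's theorem and resolution of singularities. There resolution serves only for the dualizing property, through \cite{BD}; here it also gives $\partial\circ\partial=0$. The results of \cite{JX} on Witt groups are not reproved.

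Several of our arguments are borrowed. The reduction of proper push-forward to finite morphisms and the projective line is the usual one for cycle complexes (\cite[\S1.4]{Ful}, \cite{Ros}); see \cite{DFJ} for proper push-forwards with quadratic coefficients over a general base. Popescu's theorem is applied as in the proofs of absolute purity in \cite[Appendix C]{DFJK} and \cite{JX}. The passage from proper to separated morphisms is Deligne's (\cite[XVII]{SGA4}). The deduction of biduality from resolution is a classical method (\cite[I]{SGA5}, \cite{Ayo}, \cite[\S4.4]{CD}) which \cite{JX} also follows; we carry it out directly on $X_r$.

\section{Conventions and preliminaries}

\subsection{On schemes and sheaves}

\subsubsection{}
Schemes are noetherian, excellent and of finite dimension. For a locally closed subset $S$ of a space, $\Z_S$ is the constant sheaf on $S$ extended by zero.

\subsubsection{}
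\label{num:transversal}
Functions $t_1,\dots,t_n$ on a regular scheme $X$ are \textbf{transversal} if, at each point $x$, those which vanish at $x$ are linearly independent in $\m_x/\m_x^2$. Equivalently, each subscheme $X_I=V(t_i:i\in I)$ is empty or regular of pure codimension $|I|$. Since regular loci are open, any part of a regular system of parameters at $x$ is transversal near $x$.

\subsubsection{}
\label{num:general}
We use three general theorems.
\begin{enumerate}
\item (Popescu, \cite{Pop}) A regular local ring containing $\QQ$ is a filtered colimit of smooth $\QQ$-algebras.
\item (Resolution, \cite[Theorem 1.1.11]{Tem}) Let $X$ be an integral $\QQ$-scheme and $V\subset X$ a dense regular open. There is a proper birational morphism $W\to X$, an isomorphism over $V$, such that $W$ is regular and $W-V$ is a strict normal crossings divisor.
\item (Nagata, \cite{Con}) A separated morphism of finite type has a \textbf{compactification}, that is, it factors as a dense open immersion followed by a proper morphism.
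\end{enumerate}

\subsection{On dualizing complexes}
Our references are \cite[V, VI]{Har} and \cite[Chapter 4]{Lip}.

\subsubsection{}
We represent a dualizing complex on $X$ by its minimal injective resolution $(K,\delta)$. There is a codimension function $\mu$ on $X$ such that $K^p=\bigoplus_{\mu(x)=p}J(x)$, where $J(x)$ is an injective hull of the residue field $k(x)$ over $\Oo_{X,x}$, regarded as a sheaf supported on $\overline{\{x\}}$. The socle of $J(x)$ is a line over $k(x)$, denoted by $K(x)$. We write $\delta_x$ for the component of $\delta$ with values in $J(x)$.

\subsubsection{}
\label{num:trace}
Let $f:X\to Y$ be separated of finite type and let $K_Y$ be dualizing on $Y$. We always give $X$ the dualizing complex $K_X=f^!K_Y$, for which
\begin{align}
\label{eq:mu}
\mu(x)=\mu(f(x))-\trdeg\big(k(x)/k(f(x))\big).
\end{align}
The pseudofunctor $f^!$ commutes with localization on $Y$. It is restriction if $f$ is an open immersion, and it is right adjoint to $Rf_*$ if $f$ is proper.

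For proper $f$, the counit is represented by a map of complexes $\Tr_f:f_*K_X\to K_Y$. This map is unique: by~\eqref{eq:mu}, the stalk of $f_*J(x)$ at $y$ vanishes when $\mu(y)<\mu(x)$, so there are no nonzero homotopies. For the same reason, an isomorphism of dualizing complexes is represented by a unique isomorphism of complexes. Hence $\Tr_f$ is strictly compatible with compositions and with localization on $Y$.

If $f$ is finite, then $f_*K_X=\uHom(f_*\Oo_X,K_Y)$ and $\Tr_f$ is evaluation at $1$. In particular, for a closed immersion, $K_X$ is the subcomplex of $K_Y$ killed by the ideal of $X$.

\subsubsection{}
\label{num:adjunction}
If $X$ is regular, then on each component $K$ is, up to a shift, a resolution of an invertible sheaf $\Omega_X$. Its first term $K^m$ is the sheaf of rational sections of $\Omega_X$. Suppose that $h$ generates $\Omega_X$ and that $D=V(t)$ is a regular divisor. Then $\Omega_D$ is the part of $\delta(K^m)\simeq K^m/\Omega_X$ killed by $t$, so
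\begin{align}
\label{eq:adjunction}
\delta(h/t)\ \text{ generates }\ \Omega_D.
\end{align}
Now let $X$ be normal and integral with generic point $x$, and let $w$ be a point of codimension one. Then $X$ is regular near $w$, and $\delta_w$ identifies $J(w)$ with $K(x)/\Omega_{X,w}$. Thus $\omega\in K(x)$ has a simple pole at $w$ if and only if $\delta_w\omega$ is a nonzero element of $K(w)$.

\subsection{On real schemes}

\subsubsection{}
A point $\xi$ of the \textbf{real scheme} $X_r$ is a point $x\in X$ together with an ordering of $k(x)$. The space $X_r$ is spectral, and the fiber $x_r$ of $X_r\to X$ over $x$ is profinite. For $f:X\to Y$, the fiber of $X_r\to Y_r$ over a point with real closure $R$ is $(X\times_Y\Spec R)_r$. We write $f^*$ and $f_*$ for the functors on abelian sheaves induced by $X_r\to Y_r$, and $D(X_r)$ for the derived category.

An invertible sheaf $L$ on $X$ defines a locally constant sheaf $\Z(L)$ of rank one on $X_r$. Each local generator $h$ of $L$ gives a local generator $\ori{h}$ of $\Z(L)$, and $\ori{uh}=\sign(u)\ori{h}$ for a unit $u$.

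\begin{definition}
\label{def:dualizing}
The category $D_c(X_r)$ of \textbf{constructible} objects is the thick subcategory of $D(X_r)$ generated by the $\Z_U$ with $U$ quasi-compact open. It consists of the bounded complexes with constructible cohomology sheaves (\cite[\S2]{Jin}). A \textbf{dualizing object} is a constructible $B$ such that $A\to R\uHom(R\uHom(A,B),B)$ is invertible for all constructible $A$.
\end{definition}
In \cite{JX} the category $D_c(X_r)$ is defined by other generators. We check in~\ref{num:samecons} that the two definitions agree.

\subsubsection{}
We need the following standard facts.
\begin{itemize}
\item[(R1)] (\cite[\S10.1]{BCR}) The convex subrings of an ordered field are valuation rings, and they form a chain. If $V$ is a discrete valuation ring, each ordering $\eta$ of its residue field is induced by exactly two orderings of its fraction field for which $V$ is convex. We call them the \textbf{branches} at $\eta$. Both specialize to $\eta$, so they give a unit the sign it has at $\eta$. They give opposite signs to a uniformizer.
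\item[(R2)] (\cite[\S1]{Sch1}) An \'etale morphism induces a local homeomorphism of real schemes.
\item[(R3)] (\cite[VI, \S\S5, 8]{SGA4}) The cohomology of spectral spaces commutes with direct sums of sheaves, and turns cofiltered limits along spectral maps into colimits.
\item[(R4)] (\cite[Chapter 7]{BCR}, \cite{Del}) Over a real closed field $R$, the semialgebraic subsets $T\subset R^N$ correspond to the constructible subsets $\widetilde T\subset(\A^N_R)_r$, and open sets to open sets. The groups $H^*(\widetilde T,\Z)$ are invariant under semialgebraic homotopy.
\item[(R5)] (\cite[16.2, 17.7]{Sch1}) If $p$ is proper, the stalks of $Rp_*\mathcal{F}$ are the cohomology of the fibers, and $Rp_*$ preserves constructible objects.
\end{itemize}

\subsubsection{}
\label{num:formalism}
For a compactification $f=pj$ one sets $Rf_!=Rp_*j_!$. Its right adjoint $f_r^!$, which we also write as $f^!$, preserves $D^+$. As in the coherent case, these functors form a pseudofunctor in which the counits of proper morphisms are compatible with compositions and with restriction over open subschemes. We use the formal identities
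\begin{align}
\label{eq:formal}
\begin{split}
Rf_*R\uHom(A,f^!B)&\simeq R\uHom(Rf_!A,B),\\
f^!R\uHom(A,B)&\simeq R\uHom(f^*A,f^!B).
\end{split}
\end{align}

\subsubsection{}
Let $\xi\in x_r$ and let $i:\overline{\{x\}}\to X$ be the inclusion. The \textbf{costalk} of $N\in D^+(X_r)$ at $\xi$ is the stalk $(i^!N)_\xi$.

\begin{lemma}
\label{lm:costalk}
If all costalks of $N\in D^+(X_r)$ vanish, then $N=0$.
\end{lemma}
\begin{proof}
By noetherian induction we may assume that $i^!N=0$ for every closed immersion $i$ which is not surjective. Let $U\subset X_r$ be quasi-compact open. Then $H^*(U,N)=H^*(U\cap V_r,N)$ for every nonempty open $V\subset X$. Letting $V$ shrink to a generic point $x$ of $X$, we get $H^*(U,N)=H^*(U\cap x_r,N)$ by (R3). This is zero, because along $x_r$ the stalks of $N$ are its costalks.
\end{proof}

\section{Main results of the paper}

Let $K$ be a dualizing complex on $X$, and let $i_x:x_r\to X_r$ be the inclusion. The Gersten complex $\underline{G}(X_r,K)$, which we abbreviate to $G_X$, has the terms
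\[
G_X^p=\bigoplus_{\mu(x)=p}i_{x*}\Z(K(x)).
\]
Its differential $\partial$ is recalled in Section~\ref{sec:chains}. We do not assume that $\partial\circ\partial=0$; this is proved in Theorem~\ref{th:complex}. The following result is \cite[Theorem 3.0.4]{JX}, where the morphisms in (2) are required to be quasi-projective (cf.\ Theorems~\ref{th:regular}, \ref{th:shriek} and~\ref{th:dual}):

\begin{theorem}
\label{th:main}
Let $X$ and $Y$ be excellent noetherian schemes of finite dimension.
\begin{enumerate}
\item For $X$ regular and $L$ an invertible sheaf, $\underline{G}(X_r,L)$ is canonically a resolution of $\Z(L)$.
\item Each separated morphism of finite type $f:X\to Y$ and each dualizing complex $K$ on $Y$ determine an isomorphism
\[
\gamma_f:\underline{G}(X_r,f^!K)\xrightarrow{\ \sim\ }f_r^!\underline{G}(Y_r,K)
\]
in $D(X_r)$, and $\gamma_{gf}=f_r^!(\gamma_g)\circ\gamma_f$ for composable morphisms.
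\item For every dualizing complex $K$ on $X$, the object $\underline{G}(X_r,K)$ of $D(X_r)$ is dualizing.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:chains} we show that proper push-forward of chains commutes with $\partial$. In Section~\ref{sec:regular} we study orthants, and obtain $\partial\circ\partial=0$ and (1). Section~\ref{sec:funct} proves (2), and Section~\ref{sec:dual} deduces (3) from (1) and (2).

Ordered fields have characteristic zero, so the localization $X\mapsto X\times_\Z\QQ$ changes nothing in the theorem. \emph{From now on all schemes are $\QQ$-schemes.}

\section{Oriented chains}
\label{sec:chains}

\subsection{Twisted transfer}

\subsubsection{}
\label{num:chains}
A \textbf{chain} on a quasi-compact open $U\subset X_r$ is a section of $G^p_X$ over $U$. It is a function $c$ with values $c(\xi)\in\Z(K(x))_\xi$ for $\xi\in x_r\cap U$, locally constant on each $x_r\cap U$, and zero except over finitely many points $x$, all with $\mu(x)=p$. Since $x_r\cap U$ is open and closed in $x_r$, chains extend by zero to $X_r$. Every chain is a linear combination of \textbf{basic chains}
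\begin{align}
\label{eq:basic}
\mathbf{1}_{\{a_1>0,\dots,a_m>0\}}\cdot\ori{\omega}\quad\text{on }x_r,\qquad a_j\in k(x)^\times,\quad 0\neq\omega\in K(x).
\end{align}

Sheaves on a profinite set have no higher cohomology, so by (R3) the sheaf $G_X^p$ has none on any quasi-compact open. Hence $Rf_*G^p_X=f_*G^p_X$ for every morphism $f$. Since chains extend, it also follows that for $S$ closed constructible, $R\uHom(\Z_S,G^p_X)$ is the sheaf $\Gamma_SG^p_X$ of chains vanishing outside $S$.

\subsubsection{}
Let $f:X\to Y$ be proper, let $x\in X$ and $y=f(x)$. If $k(x)/k(y)$ is finite, then $\overline{\{x\}}\to\overline{\{y\}}$ is finite over a neighborhood of $y$, so $\Tr_f$ identifies $K(x)$ with $\Hom_{k(y)}(k(x),K(y))$. Each nonzero $\omega\in K(y)$ therefore determines a nonzero $\omega^x\in K(x)$ by
\begin{align}
\Tr_f(a\,\omega^x)=\tr_{k(x)/k(y)}(a)\,\omega\qquad(a\in k(x)).
\end{align}
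For $\xi\in x_r$ over $\eta\in y_r$, we identify $\Z(K(x))_\xi$ with $\Z(K(y))_\eta$ by $\ori{\omega^x}\mapsto\ori{\omega}$. The \textbf{push-forward} of a chain $c$ on $x_r$ is
\begin{align}
(f_\#c)(\eta)=\sum_{\xi\mapsto\eta}c(\xi).
\end{align}
This is a chain, because $x_r\to y_r$ is a finite covering by (R2). If $k(x)/k(y)$ is not finite, we put $f_\#c=0$. By~\eqref{eq:mu} we obtain a map of graded sheaves $f_\#:f_*G_X\to G_Y$, and the transitivity of $\Tr$ and $\tr$ gives
\begin{align}
\label{eq:transitive}
(gf)_\#=g_\#f_\#.
\end{align}

\subsection{Twisted residue}

\subsubsection{}
\label{num:boundary}
Let $c$ be a chain on $x_r$. Suppose first that $X$ is normal and integral with generic point $x$. Let $w$ have codimension one, let $\eta\in w_r$ and let $\xi$ be a branch at $\eta$. Define
\begin{align}
\varepsilon_\xi:\Z(K(x))_\xi\to\Z(K(w))_\eta,\qquad\ori{\omega}\mapsto\ori{\delta_w\omega},
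\end{align}
where $\omega$ is any element with a simple pole at $w$. Two choices differ by a unit, so $\varepsilon_\xi$ is well defined. The \textbf{boundary} of $c$ is given by
\begin{align}
\label{eq:boundary}
(\partial c)(\eta)=\sum_{\xi\text{ a branch at }\eta}\varepsilon_\xi\,c(\xi).
\end{align}
Explicitly, let $h$ generate $\Omega_{X,w}$, let $\pi$ be a uniformizer, and let $\xi_\pm$ be the branch where $\pm\pi>0$. For $c=\phi\cdot\ori{h}$ we have
\begin{align}
\label{eq:explicit}
(\partial c)(\eta)=\big(\phi(\xi_+)-\phi(\xi_-)\big)\ori{\delta_w(h/\pi)}.
\end{align}
For the basic chain~\eqref{eq:basic}, this is locally constant in $\eta$ by (R1). It vanishes if at $w$ the $a_j$ are units and $\omega$ is a generator, hence for all but finitely many $w$. So $\partial c$ is a chain.

In general, let $\nu:X'\to X$ be the normalization of $\overline{\{x\}}$, a finite morphism. Write $c=\nu_\#c'$ and put $\partial c=\nu_\#\partial c'$. The value of $\partial c$ at a point depends only on the values of $c$ at its generizations, so we get maps of sheaves $\partial:G^p_X\to G_X^{p+1}$.

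\begin{remark}
Formula~\eqref{eq:explicit} is the twisted residue of \cite[\S5.1]{JX}, where $\delta_w(h/\pi)$ is written $h\otimes\pi^*$, and $\nu_\#$ is the twisted transfer of \cite[\S5.2]{JX}. Thus $\partial$ is the differential of \cite[\S5.3]{JX}. Other sign conventions in coherent duality may multiply $\partial$ by signs depending only on the degree. These are absorbed by multiplying each $G^p_X$ by a sign.
\end{remark}

\subsection{Proper push-forward}

\subsubsection{}
\label{num:circle}
We first compute on the circle. Let $k$ be a field with dualizing complex $k$, and let $p:\PP^1_k\to\Spec k$ be the projection. Then $p^!k\simeq\Omega^1_{\PP^1/k}[1]$ is the complex which sends a rational differential form to its principal parts. Both $\Tr_p$ and the sum of the classical residues are nonzero linear forms on its cokernel $H^1(\PP^1_k,\Omega^1)\simeq k$. After rescaling the identification, they are equal. If $\pi$ is a uniformizer at a closed point $w$ and $a$ is regular at $w$, the residue of $a\,d\pi/\pi$ is $\tr_{k(w)/k}a(w)$. In other words, $\delta_w(d\pi/\pi)=1^w$.

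Fix an ordering $\eta$ of $k$ with real closure $R$. Over $\eta$, the orderings at the closed points of $\PP^1_k$ are the points $a$ of the circle $\PP^1(R)$. The branches at $a$ are the orderings $a^+$ and $a^-$ just after and just before $a$. A chain at the generic point restricts to $\phi\cdot\ori{dt}$, where $\phi$ is an integer-valued step function on $\PP^1(R)$, taken modulo its values on finite sets. The logarithmic derivative $\pi'/\pi$ of a uniformizer is positive at $a^+$ and negative at $a^-$; this also holds at $\infty$, where $\infty^+=-\infty$. Hence the stalk of $p_*G_{\PP^1}$ at $\eta$ is
\begin{align}
\label{eq:circle}
\{\text{step functions}\}\xrightarrow{\ \partial\ }\bigoplus_{a\in\PP^1(R)}\Z,\qquad(\partial\phi)(a)=\phi(a^+)-\phi(a^-),
\end{align}
and $p_\#$ is the sum of the coefficients. The jumps of a step function on a circle add up to zero, so $p_\#\partial=0$.

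\begin{proposition}
\label{prop:stokes}
If $f:X\to Y$ is proper, then $f_\#\partial=\partial f_\#$.
\end{proposition}
\begin{proof}
Let $c$ be a chain on $x_r$, let $y=f(x)$ and $d=\trdeg(k(x)/k(y))$. By the definition of $\partial$ and~\eqref{eq:transitive}, we may replace $X$ and $Y$ by the normalizations of $\overline{\{x\}}$ and $\overline{\{y\}}$. We compare the two sides over a point $z\in Y$ with $\mu(z)=\mu(x)+1$. By~\eqref{eq:mu}, $z$ has codimension $1-d$, so $d\leq1$. We localize $Y$ at $z$.

Suppose that $d=0$, so that $Y=\Spec V$ for a discrete valuation ring $V$. A point $w$ over $z$ has $\mu(w)\geq\mu(x)+1=\mu(z)$, so $k(w)/k(z)$ is finite by~\eqref{eq:mu}. Thus $f$ is finite, say $X=\Spec B$. Let $\eta\in z_r$. A branch at a point of $X_r$ over $\eta$ restricts to a branch at $\eta$. Conversely, let $\xi\in x_r$ restrict to a branch at $\eta$. The convex hull of $V$ in $(k(x),\xi)$ is a valuation ring lying over $V$, hence one of the $\Oo_{X,w}$. No other $\Oo_{X,w}$ is convex, since these rings are pairwise incomparable. So $\xi$ is a branch at exactly one point over $\eta$.

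Therefore $(f_\#\partial c)(\eta)$ and $(\partial f_\#c)(\eta)$ are sums over the same orderings $\xi$, and it remains to compare the terms. Let $\omega\in K(y)$ have a simple pole at $z$. In $K_X=\Hom_V(B,K_Y)$, the element $\omega^x$ is $b\mapsto\tr_{B/V}(b)\,\omega$. Modulo the maximal ideal of $V$ we have $\tr_{B/V}(b)=\sum_we_w\tr_{k(w)/k(z)}b(w)$, where $e_w$ is the ramification index. Hence
\[
\delta_w(\omega^x)=e_w\,(\delta_z\omega)^w .
\]
Thus $\omega^x$ has a simple pole at $w$. Since $e_w>0$, both sides send $\ori{\omega^x}$ to $\ori{\delta_z\omega}$.

Suppose that $d=1$, so that $X$ is a normal proper curve over $k(y)$. Choose a finite morphism $g:X\to\PP^1_{k(y)}$. By the first case and~\ref{num:circle}, we have $f_\#\partial c=p_\#\partial g_\#c=0=\partial f_\#c$.
\end{proof}

\section{Scheiderer's resolution revisited}
\label{sec:regular}

\subsection{Orthants}
\label{sec:orthants}

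\subsubsection{}
Throughout Section~\ref{sec:orthants}, $X$ is regular and $t_1,\dots,t_n$ are transversal. For $\sigma\in\{1,-1,0\}^n$, we define the \textbf{orthant} and the \textbf{closed orthant} of type $\sigma$ in $X_r$ by
\[
O_\sigma=\{\sign t_i=\sigma_i\text{ for all }i\},\qquad F_\sigma=\{\sign t_i\in\{\sigma_i,0\}\text{ for all }i\}.
\]

\begin{lemma}
\label{lm:collar}
Let $j:O_\sigma\to X_r$ be the inclusion. Then $\Z_{F_\sigma}\to Rj_*\Z$ is an isomorphism.
\end{lemma}
\begin{proof}
Both sides vanish outside $F_\sigma$. Let $\xi\in F_\sigma$ lie over $x$. A function $t_i$ which does not vanish at $x$ has sign $\sigma_i$ near $\xi$ and can be discarded, so we assume that all the $t_i$ vanish at $x$. Let $O^\xi$ be the spectral space of generizations of $\xi$ in $O_\sigma$. By (R3), we must show that $\Z\to R\Gamma(O^\xi,\Z)$ is an isomorphism.

Suppose first that $X=\A^N_\QQ$ and that the $t_i$ are the first $n$ coordinates. Then $X_r=(\A^N_R)_r$, where $R$ is the real closure of $\QQ$. For an open semialgebraic $U\subset R^N$ and $z\in U$, let $\rho(z)$ be the minimum of $1$ and the distance from $z$ to $R^N-U$ in the maximum norm. The homotopy
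\[
(z,s)\mapsto z+\tfrac12\,s\,\rho(z)\cdot(\sigma_1,\dots,\sigma_n,0,\dots,0),\qquad 0\leq s\leq1,
\]
preserves both $U\cap F_\sigma$ and $U\cap O_\sigma$, and at $s=1$ it maps the first set into the second. By (R4), restriction from the first to the second is an isomorphism on cohomology. The colimit over the $U$ with $\xi\in\widetilde U$ gives the claim.

If $X$ is smooth over $\QQ$, the $t_i$ are part of a system of \'etale coordinates near $x$, and the claim follows by (R2).

In general, write $\Oo_{X,x}$ as a filtered colimit of smooth $\QQ$-algebras $A_\lambda$ with compatible lifts of the $t_i$. Let $x_\lambda$ and $\xi_\lambda$ be the images of $x$ and $\xi$. The $t_i$ are linearly independent in $\m_{x_\lambda}/\m_{x_\lambda}^2$, because they are so in $\m_x/\m_x^2$. So the smooth case applies to each $O^{\xi_\lambda}$. Since $O^\xi=\lim O^{\xi_\lambda}$, we conclude by (R3).
\end{proof}

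\subsubsection{}
\label{num:cube}
For each $i$ there is an exact sequence of sheaves with free stalks
\[
0\to\Z\xrightarrow{(1,-1)}\Z_{\{t_i\geq0\}}\oplus\Z_{\{t_i\leq0\}}\xrightarrow{(1,1)}\Z_{\{t_i=0\}}\to0 .
\]
The tensor product of these $n$ resolutions of $\Z$ is a resolution $\Z\to Q$. The sheaf $Q^p$ is the sum of the $\Z_{F_\sigma}$ for which $I=\{i:\sigma_i=0\}$ has $p$ elements. Let $e_\sigma$ be the section $1$ of $\Z_{F_\sigma}$, and let $\sigma^i$ be $\sigma$ with its $i$-th entry replaced by $0$. The differential and the augmentation are
\begin{align}
\label{eq:cube}
e_\sigma\mapsto\sum_{i\notin I}(-1)^{|\{l\in I:\,l<i\}|}\,e_{\sigma^i},\qquad 1\mapsto\sum_{\sigma\in\{\pm1\}^n}\sigma_1\cdots\sigma_n\,e_\sigma .
\end{align}

\subsubsection{}
We now orient the orthants. Suppose that $K$ resolves $\Omega_X=\Oo_X\cdot h$. Call a rational section of $\Omega_{X_I}$ \textbf{logarithmic} if it is a generator divided by $\prod_{i\notin I}t_i$. For such a section $\omega$ we have $\delta\omega=\sum_{i\notin I}\delta_i\omega$, where $\delta_i\omega$ is the component at the generic points of $X_{I\cup\{i\}}$. By~\eqref{eq:adjunction}, $\delta_i\omega$ is again logarithmic. The $\delta_i$ anticommute, since $\delta\circ\delta=0$. For $I=\{i_1<\dots<i_p\}$ put $\omega_I=\delta_{i_1}\cdots\delta_{i_p}\big(h/(t_1\cdots t_n)\big)$. Then
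\begin{align}
\label{eq:koszul}
\delta_i\omega_I=(-1)^{|\{l\in I:\,l<i\}|}\,\omega_{I\cup\{i\}}\qquad(i\notin I).
\end{align}
For $\sigma$ with zero set $I$, let $[\sigma]$ be the chain equal to $\ori{\omega_I}$ at the points of $O_\sigma$ over the generic points of $X_I$, and to zero elsewhere. It vanishes outside $F_\sigma$, so $e_\sigma\mapsto[\sigma]$ defines a map of graded sheaves $Q\to G_X$.

\begin{lemma}
\label{lm:faces}
The map $Q\to G_X$ commutes with the differentials, and the composite $\Z\to Q\to G_X$ sends $1$ to $\ori{h}$.
\end{lemma}
\begin{proof}
We compute $\partial[\sigma]$ at $\eta\in w_r$, where $w$ has codimension one in $X_I$. If no $t_i$ with $i\notin I$ vanishes at $w$, the two branches cancel by~\eqref{eq:explicit}. Otherwise exactly one such $t_i$ vanishes; it is a uniformizer at $w$, and $\omega_I$ has a simple pole there. Then exactly one branch at $\eta$ lies in $O_\sigma$ if $\eta\in O_{\sigma^i}$, and none does otherwise. This branch contributes $\ori{\delta_i\omega_I}$. Comparing~\eqref{eq:koszul} with~\eqref{eq:cube} gives the first assertion. The second holds because $\ori{h}=\sign(t_1\cdots t_n)\ori{\omega_\emptyset}$.
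\end{proof}

\subsection{The Gersten resolution}

\begin{theorem}
\label{th:complex}
For every scheme $X$ with a dualizing complex, $\partial\circ\partial=0$ on $G_X$.
\end{theorem}
\begin{proof}
Let $c$ be a basic chain~\eqref{eq:basic} on $x_r$. Choose a dense regular open $V\subset\overline{\{x\}}$ on which the $a_j$ are units and $\omega$ generates $\Omega_V$. Let $W\to\overline{\{x\}}$ be a resolution as in~\ref{num:general}(2). Since $c$ is the push-forward of the same chain on $W$, Proposition~\ref{prop:stokes} lets us replace $X$ by $W$.

Near a given point of $W_r$, choose a generator $h$ of $\Omega_W$ and transversal equations $t_1,\dots,t_n$ for the components of $W-V$. The $a_j$ and $\omega/h$ are Laurent monomials in the $t_i$ times units, and units have locally constant signs. So $c$ is locally a linear combination of the chains $[\sigma]$ with $\sigma\in\{\pm1\}^n$. These are killed by $\partial\circ\partial$, by Lemma~\ref{lm:faces}.
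\end{proof}

\begin{theorem}
\label{th:regular}
Let $X$ be regular and let $L$ be an invertible sheaf. Restriction to the orderings at the generic points is a quasi-isomorphism $\Z(L)\to\underline{G}(X_r,L)$.
\end{theorem}
\begin{proof}
This is a map of complexes by~\eqref{eq:explicit}. By Lemma~\ref{lm:costalk}, it suffices to consider the costalk at a point $\xi\in x_r$. Let $t_1,\dots,t_n$ be a regular system of parameters at $x$. After shrinking $X$, the sheaf $L$ is trivial and the $t_i$ are transversal, with common zero scheme $Z=\overline{\{x\}}$. Let $i:Z\to X$ be the inclusion. By Lemma~\ref{lm:faces}, our map is the quasi-isomorphism $\Z\to Q$ followed by $Q\to G_X$.

If $\sigma\neq0$, then $O_\sigma$ is contained in the open complement of $Z_r$, so $i^!\Z_{F_\sigma}=0$ by Lemma~\ref{lm:collar}. Hence the costalk of $Q$ at $\xi$ is that of its last term, namely $\Z\cdot e_0$ in degree $n$. By~\ref{num:chains}, the costalk of $G_X$ is $(\Gamma_{Z_r}G_X)_\xi$, which is $\Z(K(x))_\xi$ in degree $n$. The map sends $e_0$ to the generator $\ori{\omega_{\{1,\dots,n\}}}$.
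\end{proof}

\section{Functoriality of the Gersten complex}
\label{sec:funct}

In this section we construct the maps $\gamma_f$ and establish the following theorem:
\begin{theorem}
\label{th:shriek}
For every separated morphism of finite type $f:X\to Y$ and every dualizing complex on $Y$, the map $\gamma_f:G_X\to f^!G_Y$ is an isomorphism. For composable morphisms,
\begin{align}
\label{eq:comp}
\gamma_{gf}=f^!(\gamma_g)\circ\gamma_f .
\end{align}
\end{theorem}

\subsection{Proper morphisms and closed immersions}

\subsubsection{}
\label{num:proper}
Let $p:X\to Y$ be proper. By Proposition~\ref{prop:stokes}, $p_\#$ is a map of complexes $Rp_*G_X=p_*G_X\to G_Y$. We define $\gamma_p$ to be its adjoint. These maps satisfy~\eqref{eq:comp} by~\eqref{eq:transitive}, and they commute with restriction over open subschemes of $Y$.

\subsubsection{}
\label{num:closed}
For a closed immersion $i:Z\to Y$, the map $i_\#$ identifies $i_*G_Z$ with $\Gamma_{Z_r}G_Y$. By~\ref{num:chains} this complex is $i_*i^!G_Y$, so $\gamma_i$ is an isomorphism.

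\subsection{The projective line}

\begin{proposition}
\label{prop:line}
For the projection $p:P=\PP^1_Y\to Y$, the map $\gamma_p$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $C_Y$ be the cone of $\gamma_p$. In homogeneous coordinates, $P_r$ is the union of the closed half circles $\{T_0T_1\geq0\}$ and $\{T_0T_1\leq0\}$. Let $S$ be a closed constructible subset of one of them. By Mayer--Vietoris the sheaves $\Z_S$ generate $D_c(P_r)$, so it suffices to show that
\[
N=Rp_*R\uHom(\Z_S,C_Y)
\]
vanishes.

Let $i:Z\to Y$ be a closed immersion, with base changes $i':\PP^1_Z\to P$ and $p':\PP^1_Z\to Z$. Applying~\eqref{eq:comp} to $pi'=ip'$ and using~\ref{num:closed}, we get $i'^!C_Y\simeq C_Z$. By~\eqref{eq:formal} and the identity $i^!Rp_*=Rp'_*i'^!$, the object $i^!N$ is therefore the analogue of $N$ for $Z$ and $S\cap(\PP^1_Z)_r$. By Lemma~\ref{lm:costalk}, we are reduced to proving that $N_\eta=0$ when $Y$ is integral and $\eta$ lies over its generic point $y$. After a shift and a choice of basis of $K(y)$, we have $(G_Y)_\eta=\Z$.

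By~\eqref{eq:formal} and~\ref{num:chains}, $N$ is the cone of the map
\begin{align}
\label{eq:pairing}
p_*\Gamma_SG_P\to R\uHom(Rp_*\Z_S,G_Y)
\end{align}
induced by the pairing $(c,u)\mapsto p_\#(uc)$. A regular function near $y$ is either zero or of constant sign near $\eta$, so each generator $\Z_U$ of $D_c(Y_r)$ is constant near $\eta$. Hence $R\uHom(A,G_Y)_\eta=R\Hom(A_\eta,\Z)$ for all constructible $A$. By (R5) this applies to $A=Rp_*\Z_S$.

Let $R$ be the real closure at $\eta$. The fiber of $S$ over $\eta$ corresponds to a closed semialgebraic set $E\subsetneq\PP^1(R)$, which is a disjoint union of points and closed arcs $E_1,\dots,E_s$. By (R4) and (R5), the target of~\eqref{eq:pairing} has stalk $\Z^s$ at $\eta$. The stalk of the source is the part of~\eqref{eq:circle} supported in $E$. Thus, up to signs, $N_\eta$ is the complex
\[
0\to\{\text{step functions supported in }E\}\xrightarrow{\ \partial\ }\bigoplus_{a\in E}\Z\to\Z^s\to0,
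\]
where the last map adds up the coefficients on each $E_l$. A step function supported in $E$ is determined by its jumps, and the only constraint on the jumps is that they add up to zero on each $E_l$. So the complex is exact.
\end{proof}

\subsection{General case}

\subsubsection{}
For $f:X\to Y$ separated of finite type, choose a compactification $f=pj$ and put $\gamma_f=j^*\gamma_p$. This is independent of the choice. Indeed, two compactifications are dominated by a third. A morphism $q$ of compactifications satisfies $q^{-1}(X)=X$, so $\gamma_q$ restricts to the identity on $X$, and we apply~\eqref{eq:comp} to the proper morphisms $p$ and $q$. Likewise, if $f$ is an open immersion, then $p$ is the identity over $X$, and so $\gamma_f$ is the identity.

\begin{proof}[Proof of Theorem~\ref{th:shriek}]
Choose a compactification $g=qk$, and then a compactification $kf=pj$. Then $(qp)j$ is a compactification of $gf$, and the restriction of $p$ over $Y$ gives one of $f$. So~\eqref{eq:comp} is the restriction to $X$ of the identity $\gamma_{qp}=p^!(\gamma_q)\circ\gamma_p$ of~\ref{num:proper}.

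In particular $\gamma_f$ commutes with restriction to open subschemes of $X$, so its invertibility is a local question. Locally on $X$, the morphism $f$ factors through an immersion into some $\A^n_Y$. It is then a composite of closed immersions, open immersions and projections of projective lines. We conclude by~\eqref{eq:comp}, \ref{num:closed} and Proposition~\ref{prop:line}.
\end{proof}

\section{Biduality}
\label{sec:dual}

\subsection{Generators}

\begin{lemma}
\label{lm:generators}
The thick subcategory $\mathcal{T}\subset D(X_r)$ generated by the objects $Rp_*\Z$, for $p:W\to X$ proper and $W$ regular, contains $D_c(X_r)$.
\end{lemma}
\begin{proof}
For $f:P\to X$ separated of finite type, put $M(P)=Rf_!\Z$. For $V\subset P$ open there is a distinguished triangle $M(V)\to M(P)\to M(P-V)$.

We first show by induction on $\dim P$ that $M(P)\in\mathcal{T}$ when $P$ is proper over $X$. We may assume that $P$ is reduced. Let $W$ be the disjoint union of resolutions of its irreducible components. Then $W$ and $P$ have the same dimension and share a dense open $V$. By induction $M(W-V)$ and $M(P-V)$ lie in $\mathcal{T}$. So does $M(W)$, hence $M(V)$, hence $M(P)$. By compactifying, it follows that $M(P)\in\mathcal{T}$ for every $P$.

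Now let $\Spec A\subset X$ be open and $U=\{a_1>0,\dots,a_m>0\}\subset(\Spec A)_r$. Take for $P$ the spectrum of the ring obtained from $A[1/(a_1\cdots a_m)]$ by adjoining variables $s_l$ with $s_l^2=a_l$. Then $P_r$ consists of $2^m$ copies of $U$, so $M(P)=\Z_U^{\oplus2^m}$ and $\Z_U\in\mathcal{T}$. By Mayer--Vietoris the same holds for every quasi-compact open $U\subset X_r$.
\end{proof}

\subsection{The dualizing object}

\begin{theorem}
\label{th:dual}
Let $X$ be a scheme with a dualizing complex, and let $\DD_X=R\uHom(-,G_X)$. For every constructible $A$, the object $\DD_XA$ is constructible and $A\to\DD_X\DD_XA$ is an isomorphism. In particular, $G_X=\DD_X\Z$ is a dualizing object.
\end{theorem}
\begin{proof}
The objects with these two properties form a thick subcategory. By Lemma~\ref{lm:generators} we may take $A=Rp_*\Z$, with $p:W\to X$ proper and $W$ regular and connected. By Theorems~\ref{th:shriek} and~\ref{th:regular}, $B=p^!G_X$ is a shift of $\Z(\Omega_W)$. So the pairing $\Z\otimes B\to B$ is perfect, in the sense that both of its adjoints are isomorphisms. By~\eqref{eq:formal}, the two adjoints of
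\[
Rp_*\Z\otimes^L Rp_*B\to Rp_*B\to G_X
\]
are obtained from these by applying $Rp_*$, so this pairing is perfect too. Hence $\DD_XA\simeq Rp_*B$, which is constructible by (R5). The other adjoint is the composite $A\to\DD_X\DD_XA\simeq\DD_XRp_*B$, so $A\to\DD_X\DD_XA$ is an isomorphism.
\end{proof}

\subsubsection{}
\label{num:samecons}
It remains to compare Definition~\ref{def:dualizing} with \cite{JX}, where the constructible objects are generated by the $Rf_!f^!\Z$ for $f:P\to X$ smooth, separated and of finite type. By Theorems~\ref{th:dual} and~\ref{th:shriek} and by~\eqref{eq:formal},
\[
f^!\Z\simeq f^!\DD_XG_X\simeq\DD_P(f^*G_X)
\]
is constructible in our sense. By (R5), so is $Rf_!f^!\Z$. Conversely, for the \'etale morphism $f$ at the end of the proof of Lemma~\ref{lm:generators}, the map $P_r\to X_r$ is a disjoint union of open embeddings and $Rf_!f^!\Z=\Z_U^{\oplus2^m}$. So the two definitions agree, and Theorem~\ref{th:main} holds with either one.

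\end{document}
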